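\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{THM}{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
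\newtheorem*{REM}{Remark}

\begin{document}

\title[The Frost--Storey problem]{Smith normal form and the Frost--Storey problem in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ be a polynomial in $n$ variables over a field. We give a necessary and sufficient condition on $d$ for every matrix with principal determinantal ideals, whose last determinantal divisor divides a power of $d$, to be equivalent to its Smith normal form. For a smooth hypersurface $d=0$ in characteristic $0$ we show that the answer depends only on its $\A^1$-homotopy type. We also classify the smooth surfaces in $\CC^3$ for which the answer is positive.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\kk$ be a field and $R=\kk[x_1,\ldots,x_n]$.\footnote{No assumption on $\kk$ is made in Sections \ref{sec-prelim} and \ref{sec-main}.} This paper characterizes the determinants for which the obvious necessary condition for a matrix over $R$ to have a Smith normal form is also sufficient.

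We begin by recalling the problem. Let $F$ be a matrix over $R$ of rank $r$. Write $I_i(F)$ for the ideal generated by its $i\times i$ minors and $d_i(F)$ for their greatest common divisor, with $d_0(F)=1$. The \emph{Smith normal form} of $F$ is the diagonal matrix of the same size whose nonzero entries are $\varphi_i=d_i(F)/d_{i-1}(F)$, $i=1,\ldots,r$. Two matrices are \emph{equivalent} if they differ by left and right multiplication by invertible matrices over $R$. Equivalence preserves the ideals $I_i(F)$. Hence $F$ can be equivalent to its Smith normal form only if all these ideals are principal. In the language of systems theory, the reduced minors of each order must generate the unit ideal.

Frost and Storey asserted in 1978 that in two variables this condition is sufficient (\cite{FS1}), and later gave a counterexample (\cite{FS2}, see also \cite{LZ}). Since then the assertion has been established for one family of determinants after another. Lin, Boudellioua and Xu proved it for $\det F=x_1-f(x_2,\ldots,x_n)$ (\cite{LBX}), and Liu, Li and Wu for powers of such a polynomial (\cite{LLW}). The most recent families in $n$ variables are in \cite{LRWX} and \cite{Structured}, and in two variables in \cite{Bivariate} and \cite{Fiber}. These results give sufficient conditions on the determinant. Deciding exactly which forms of $d_r(F)$ make the assertion true is stated in \cite{Fiber} as an open problem. We solve this problem for every $n$, with the multiplicities of the factors left arbitrary.

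Let us say that $0\neq d\in R$ is a \emph{Frost--Storey polynomial} if every matrix $F$, such that all the $I_i(F)$ are principal and $d_r(F)$ divides a power of $d$, is equivalent to its Smith normal form. A vector is \emph{unimodular} if its entries generate the unit ideal. In Section \ref{sec-main} we prove our main result (Theorem \ref{th-main}).

\begin{THM}\label{th-intro-main}
A polynomial $d$ is a Frost--Storey polynomial if and only if the following hold for all squarefree divisors $h$, $h'$ of $d$ (not necessarily distinct):
\begin{itemize}
\item[(a)] Every finitely generated projective $R/(h)$-module of constant rank is free.
\item[(b)] Every unimodular vector of length at least $2$ over $R/(h,h')$ lifts to a unimodular vector over $R$.
\end{itemize}
\end{THM}

There is no restriction on the field, on the singularities of the hypersurface $d=0$, or on the way its components meet. Note also that only ideals with two generators occur in (b), however many distinct invariant factors $F$ may have.

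Sufficiency is proved by constructing a unimodular vector in the column module of $F/\varphi_1$, correcting it along one hypersurface $\varphi_{j+1}/\varphi_j=0$ at a time. Necessity is proved with explicit test matrices. Splitting off a unimodular vector, and testing on triangular matrices, both go back to Kaplansky's work on elementary divisor rings (\cite{Kaplansky}). The question of lifting unimodular pairs from a curve to the plane was studied by Krusemeyer (\cite{Krusemeyer}).

Condition (b) refers to the embedding of the hypersurface in $\A^n$. In Section \ref{sec-smooth} we show that for a smooth hypersurface the embedding plays no role (Theorem \ref{th-smooth}). The proof adapts Lindel's method of \'etale neighborhoods (\cite{Lindel}) to a singular ring.

\begin{THM}\label{th-intro-smooth}
Suppose that $\kk$ has characteristic $0$, that $d$ is irreducible and that $Y=\{d=0\}$ is smooth. Then $d$ is a Frost--Storey polynomial if and only if all vector bundles on $Y$ are trivial and all morphisms $Y\to \SL_m$, $m\geq 2$, are $\A^1$-homotopic to a constant.
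\end{THM}

For instance, the assertion of Frost and Storey holds for the powers of the Koras--Russell cubic $x+x^2y+z^2+w^3$, although no change of variables turns this polynomial into a coordinate (Section \ref{subsec-KR}). In three variables we obtain a geometric classification (Theorem \ref{th-surface}).

\begin{THM}\label{th-intro-surface}
Let $d\in\CC[x,y,z]$ be irreducible with $Y=\{d=0\}$ smooth. Let $X$ be a smooth projective compactification of $Y$ such that $X\setminus Y$ has simple normal crossings. Then $d$ is a Frost--Storey polynomial if and only if $\CH_0(X)=\ZZ$ and the components of $X\setminus Y$ are rational curves which generate $\Pic(X)$.
\end{THM}

Finally, in Section \ref{sec-examples} we discuss examples. In particular we show that for $n\geq 3$ a general complex polynomial of any degree at least $2$ is not a Frost--Storey polynomial (Proposition \ref{prop-general}).

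\begin{REM}
Theorem \ref{th-intro-main} treats all determinants with prescribed irreducible factors at once. It is enough to consider the divisors of $d^{\,n+1}$ (Corollary \ref{cor-bound}), but we do not give a criterion for one fixed pattern of multiplicities. Nor do we claim an algorithm for checking (a) and (b).
\end{REM}

\bigskip

\noindent{\bf Notation:} We use the following conventions.
\begin{itemize}
\item Rings are commutative and projective modules are finitely generated.
\item Vectors are columns, and $e_1,e_2,\ldots$ is the standard basis.
\item Greatest common divisors are taken up to a nonzero constant.
\item $E_m(A)\subset \SL_m(A)$ is the subgroup generated by the elementary matrices. If $A\to B$ is surjective then so is $E_m(A)\to E_m(B)$.
\item $F\sim F'$ means that $F$ and $F'$ are equivalent, and $F\oplus F'$ is the block diagonal sum.
\item $S_F$ is the Smith normal form of $F$, and $g_i=\varphi_{i+1}/\varphi_i$ for $1\leq i<r$.
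\end{itemize}

\section{Preliminaries on polynomial matrices and unimodular vectors}\label{sec-prelim}

We constantly use the Quillen--Suslin theorem: \emph{projective $R$-modules are free} (\cite{Quillen, Suslin}). In particular, a unimodular vector in $R^m$, $m\geq 2$, is the first column of a matrix in $\SL_m(R)$.

\subsection{Locally diagonal matrices}

\begin{Def}[Locally diagonal matrix]
A matrix $F$ over $R$ is \emph{locally diagonal} if all the ideals $I_i(F)$ are principal.
\end{Def}

The next lemma is standard and explains the name.

\begin{Lem}\label{lem-local}
Let $F$ be a locally diagonal $l\times m$ matrix of rank $r$.
\begin{itemize}
\item[(1)] For every prime $\fp\subset R$, the matrix $F$ is equivalent to $S_F$ over $R_\fp$. Moreover $g_i\in R$ for all $i$.
\item[(2)] $F\sim F_0\oplus 0$ for some nonsingular $r\times r$ matrix $F_0$.
\end{itemize}
\end{Lem}

\begin{proof}
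(1) We work over $R_\fp$ and assume $F\neq 0$. By Nakayama's lemma the principal ideal $I_1(F)$ is generated by one entry of $F$. Clearing the row and the column of this entry gives $F\sim\varphi_1(1\oplus F')$. We have
$$I_{i+1}(1\oplus F')=I_i(F')+I_{i+1}(F')=I_i(F'),$$
so the determinantal ideals of $F'$ are principal. By induction $F$ is equivalent to a diagonal matrix in which each diagonal entry divides the next. Comparing determinantal ideals, the nonzero entries are the $\varphi_i$ up to units. Thus $g_i\in R_\fp$ for all $\fp$, and so $g_i\in R$.

(2) Let $N\subset R^l$ be the set of vectors which have a nonzero multiple in $FR^m$. By (1), the modules $R^m/\ker F$ and $R^l/N$ are locally free. Hence $\ker F$ and $N$ are direct summands. They and their complements are free, and in adapted bases $F$ has the stated form.
\end{proof}

\subsection{Lifting unimodular vectors}

\begin{Def}[Lifting property]
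An ideal $J\subset R$ has the \emph{lifting property} if for every $m\geq 2$, each unimodular vector in $(R/J)^m$ is the image of a unimodular vector in $R^m$.
\end{Def}

Recall that over any ring $A$, a vector of length $m\geq 2$ whose first entry is a unit lies in the orbit $E_m(A)e_1$.

\begin{Lem}\label{lem-lifting}
Let $J\subset R$ be an ideal.
\begin{itemize}
\item[(1)] $J$ has the lifting property if and only if $\sqrt J$ does.
\item[(2)] A projective $R/J$-module is free if its reduction modulo $\sqrt J$ is free.
\item[(3)] Suppose $J$ has the lifting property. If $V$ is an $R/J$-module with $R/J\oplus V\cong (R/J)^m$, then $V$ is free. Also $\SL_m(R)\to\SL_m(R/J)$ is surjective for all $m$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) A vector is unimodular modulo $J$ exactly when it is unimodular modulo $\sqrt J$. This gives the ``only if'' part. Conversely, let $v$ be unimodular over $R/J$. There is $P\in \SL_m(R)$ with $Pe_1\equiv v$ modulo $\sqrt J$. The first entry of $P^{-1}v$ is $1$ plus a nilpotent element, so $P^{-1}v=\varepsilon e_1$ with $\varepsilon\in E_m(R/J)$. If $\tilde\varepsilon\in E_m(R)$ lifts $\varepsilon$, then $P\tilde\varepsilon e_1$ lifts $v$.

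(2) By Nakayama's lemma any lift of a basis is a basis.

(3) We may assume $m\geq 2$. A unimodular vector $v\in(R/J)^m$ is the first column of the reduction of some $P\in\SL_m(R)$. Hence the quotient of $(R/J)^m$ by $v$ is free, which is the first claim. If $v$ is the first column of $\alpha\in\SL_m(R/J)$, then
$$P^{-1}\alpha=\left[\begin{matrix}1&*\\0&\alpha'\end{matrix}\right]$$
with $\alpha'\in\SL_{m-1}(R/J)$. The second claim follows by induction on $m$.
\end{proof}

\section{Preliminaries on patching, $\A^1$-homotopy and cycles}\label{sec-prelim-2}

This section collects the known results needed in Section \ref{sec-smooth}. The proof of Theorem \ref{th-intro-main} does not use them.

\subsection{Patching} An $S[t]$-module is \emph{extended} if it is isomorphic to $P_0\otimes_S S[t]$ for some $S$-module $P_0$.

\begin{Th}\label{th-patching}
\begin{itemize}
\item[(a)] {\rm(\cite[Theorem 1]{Quillen})} A projective $S[t]$-module is extended if its localization at every maximal ideal of $S$ is extended.
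\item[(b)] {\rm(\cite{Lindel})} If $O$ is a regular local ring essentially of finite type over a field, then projective $O[t]$-modules are free.
\item[(c)] {\rm(\cite[\S 2]{Milnor})} Let $B\to C$ be surjective. The projective $B\times_CB$-modules which are free of rank $m$ over both copies of $B$ are those obtained by gluing two copies of $B^m$ along a matrix $\gamma\in\GL_m(C)$. Such a module is free if and only if $\gamma$ lifts to $\GL_m(B)$.
\item[(d)] {\rm(\cite[Tag 05ES]{Stacks})} Let $B_0\to B$ be flat, and let $c\in B_0$ be such that $B_0/c\to B/c$ is an isomorphism. Then a $B$-module and a $B_0[1/c]$-module which are isomorphic over $B[1/c]$ are both induced from one $B_0$-module.
\end{itemize}
\end{Th}

\subsection{$\A^1$-homotopy} Let $\kk$ have characteristic $0$. We write $[Y,Z]$ for the set of morphisms in the $\A^1$-homotopy category over $\kk$. We call $\alpha\in\SL_m(A)$ \emph{null-homotopic} if there is $\beta\in\SL_m(A[t])$ with $\beta(0)=1$ and $\beta(1)=\alpha$. Such matrices form a normal subgroup containing $E_m(A)$. The Milnor and Milnor--Witt $K$-theory sheaves in degree $2$ are denoted by $\bK_2$ and $\bK_2^{MW}$. Cohomology is taken in the Nisnevich topology. For the sheaves below it agrees with Zariski cohomology.

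\begin{Th}\label{th-A1}
Let $Y=\Spec(A)$ be a smooth affine variety over $\kk$.
\begin{itemize}
\item[(a)] {\rm(\cite{Morel, AHW1, AHW2})} $[Y,B\GL_m]$ is the set of isomorphism classes of vector bundles of rank $m$ on $Y$, and $[Y,\SL_m]$ is the quotient of $\SL_m(A)$ by the null-homotopic matrices.
\item[(b)] {\rm(\cite[Chapters 6, 7 and Appendix B]{Morel})} $\SL_m$ is $\A^1$-connected and its homotopy sheaves $\pi_i$, $i\geq 1$, are strictly $\A^1$-invariant. One has $\pi_1=\bK_2^{MW}$ for $m=2$ and $\pi_1=\bK_2$ for $m\geq 3$. If $\dim Y=2$ and $H^1(Y,\pi_1)=H^2(Y,\pi_2)=0$, then $[Y,\SL_m]$ is trivial.
\item[(c)] {\rm(\cite[Chapters 3 and 5]{Morel})} Let $\kk=\CC$, $\dim Y=2$, and let $\bM$ be strictly $\A^1$-invariant. Then $H^2(Y,\bM)$ is generated by the images of the groups $H^2_y(Y,\bM)$, for $y\in Y$ closed. Local parameters at $y$ give isomorphisms, natural in $\bM$:
$$H^2_y(Y,\bM)\cong \bM_{-2}(\CC)\cong\Hom(\bK_2^{MW},\bM).$$
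\end{itemize}
\end{Th}

\begin{Rem}\label{rem-MW}
The kernel of the surjection $\bK_2^{MW}\to\bK_2$ is the sheaf $\mathbf I^3$ given by the cube of the fundamental ideal of the Witt ring. This cube vanishes for fields of transcendence degree at most $2$ over $\CC$. So the two sheaves agree on a smooth complex surface.
\end{Rem}

\subsection{Cycles on surfaces} Let $Y=\Spec(A)$ be a smooth irreducible affine surface over $\CC$. Let $X$ be a smooth projective compactification such that $D=X\setminus Y$ has simple normal crossings. Since $Y$ is affine, $D$ is a connected curve. The Gersten resolution gives $H^2(Y,\bK_2)=\CH_0(Y)$ and an exact sequence
\begin{equation}\label{equ-localization}
H^1(X,\bK_2)\to H^1(Y,\bK_2)\to \CH_0(D)\to \CH_0(X)\to \CH_0(Y)\to 0.
\end{equation}

\begin{Th}\label{th-cycles}
With notation as above:
\begin{itemize}
\item[(a)] {\rm(\cite{MS}, \cite[Chapter V, \S 9]{Weibel})} All vector bundles on $Y$ are trivial if and only if $\Pic(Y)=\CH_0(Y)=0$. The group $H^1(Y,\bK_2)$ is a quotient of $SK_1(A)$.
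\item[(b)] {\rm(Roitman, see \cite[\S 10.1]{Voisin})} If $\CH_0(X)$ is generated by the points of a curve, then its degree $0$ part is isomorphic to the Albanese variety of $X$.
\item[(c)] {\rm(\cite[Proposition 1]{BS})} If $\CH_0(X)=\ZZ$, then a positive multiple of the diagonal of $X\times X$ is rationally equivalent to $\Gamma_1+\Gamma_2$, with $\Gamma_1$ supported on $\{{\rm point}\}\times X$ and $\Gamma_2$ supported on $X\times C$ for a curve $C\subset X$.
\item[(d)] {\rm(\cite[\S 18]{MerS})} For $N>0$, the group $H^1(Y,\bK_2)/N$ embeds in $H^3_{\textup{\'et}}(Y,\mu_N^{\otimes 2})$.
\end{itemize}
\end{Th}

\section{Smith normal form via unimodular vectors}\label{sec-main}

\subsection{The modules of a locally diagonal matrix}
Let $F$ be a locally diagonal $l\times m$ matrix of rank $r$. For $1\leq i\leq r$ put
$$L_i(F)=\{x\in R^l\mid \varphi_i x\in FR^m\}.$$
We write $L_i$ when $F$ is understood. From the definition we have
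\begin{equation}\label{equ-inclusions}
FR^m=\varphi_1L_1,\qquad L_1\subset L_i,\qquad g_1\cdots g_{i-1}L_i\subset L_1.
\end{equation}

\begin{Def}[Flag modules]
For $1\leq i<r$, the $i$-th \emph{flag module} $V_i(F)$ is the image of $L_i$ in $(R/g_i)^l$.
\end{Def}

If $P$ and $Q$ are invertible then $L_i(PFQ)=PL_i(F)$. So equivalent matrices have isomorphic flag modules.

\begin{Lem}\label{lem-flag}
$V_i(F)$ is a direct summand of $(R/g_i)^l$ of constant rank $i$. If $F\sim S_F$ then it is free.
\end{Lem}

\begin{proof}
The module $L_i(S_F)$ is spanned by $e_1,\ldots,e_i$ and the vectors $(\varphi_j/\varphi_i)e_j$, $i<j\leq r$. The latter are divisible by $g_i$, so $V_i(S_F)$ has the basis $e_1,\ldots,e_i$. This proves the second claim. The construction commutes with localization. Hence by Lemma \ref{lem-local}(1) the quotient $(R/g_i)^l/V_i(F)$ is locally free of rank $l-i$, which proves the first claim.
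\end{proof}

\subsection{Splitting off an invariant factor}
The following proposition is the main step.

\begin{Prop}\label{prop-vector}
Let $F$ be a nonsingular locally diagonal $r\times r$ matrix, and put $g_r=0$. Suppose that the flag modules of $F$ are free, and that the ideals $(g_1\cdots g_{j-1},\,g_j)$, $2\leq j\leq r$, have the lifting property. Then $L_1$ contains a unimodular vector of $R^r$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem-local}(1) we have $L_r=R^r$. Put $V_r=R^r$. Then for every $1\leq j\leq r$, the image $V_j$ of $L_j$ is a free direct summand of $(R/g_j)^r$ of rank $j$. We construct, by induction on $j$, a vector $x_j\in L_1$ which is unimodular modulo $g_1\cdots g_j$. Since $g_r=0$, the vector $x_r$ is the one we want.

Let $x_1\in L_1$ be any vector which maps to a generator of $V_1$. Now let $j\geq 2$ and put $h=g_1\cdots g_{j-1}$. Since $L_1\subset L_j$, the reduction $\bar x$ of $x_{j-1}$ modulo $g_j$ lies in $V_j$. Choose a basis of $V_j$. The entries of $\bar x$ are linear combinations of its $j$ coordinates in this basis, and $x_{j-1}$ is unimodular modulo $h$. Hence these coordinates form a unimodular vector over $R/(h,g_j)$. By the lifting property this vector lifts to a unimodular vector over $R$, and hence to one over $R/g_j$. In other words, there is $\bar y\in V_j$ such that $\bar x+h\bar y$ has unimodular coordinates.

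Choose $y\in L_j$ mapping to $\bar y$ and put
$$x_j=x_{j-1}+hy.$$
By \eqref{equ-inclusions} we have $x_j\in L_1$. It is unimodular modulo $h$, because $x_j\equiv x_{j-1}$ modulo $h$. It is unimodular modulo $g_j$, because $V_j$ is a direct summand. A maximal ideal containing $hg_j$ contains $h$ or $g_j$, and so $x_j$ is unimodular modulo $hg_j$.
\end{proof}

\begin{Th}[Criterion for a single matrix]\label{th-single}
Let $0\neq d\in R$ and suppose that $(h,h')$ has the lifting property for all squarefree divisors $h$, $h'$ of $d$. Let $F$ be a matrix of rank $r$ such that $d_r(F)$ divides a power of $d$. Then $F\sim S_F$ if and only if $F$ is locally diagonal and its flag modules are free.
\end{Th}

\begin{proof}
The conditions are necessary by Lemma \ref{lem-flag}. For the converse we may assume, by Lemma \ref{lem-local}(2), that $F$ is square and nonsingular. We use induction on $r$, the case $r\leq 1$ being clear.

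Each $g_i$, $i<r$, divides a power of $d$. So each ideal in Proposition \ref{prop-vector} has the same radical as an ideal $(h,h')$ with $h$, $h'$ squarefree divisors of $d$ (for $j=r$ take $h'=h$). By Lemma \ref{lem-lifting}(1) it has the lifting property. Thus $L_1$ contains a unimodular vector $x$.

By \eqref{equ-inclusions} we can write $x=(F/\varphi_1)w$ with $w\in R^r$, and then $w$ is unimodular as well. Complete $w$ and $x$ to bases of $R^r$. In these bases the first column of $F/\varphi_1$ is $e_1$. Clearing the first row we get
$$F\sim\varphi_1(1\oplus F').$$
As in the proof of Lemma \ref{lem-local}, the matrix $F'$ is locally diagonal. Its invariant factors are $\varphi_2/\varphi_1,\ldots,\varphi_r/\varphi_1$. In the new bases $L_{i+1}(F)=R\oplus L_i(F')$, and therefore
$$V_{i+1}(F)\cong R/g_{i+1}\oplus V_i(F').$$
The ideal $(g_{i+1})$ has the lifting property, so $V_i(F')$ is free by Lemma \ref{lem-lifting}(3). By induction $F'\sim S_{F'}$, and hence $F\sim S_F$.
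\end{proof}

\subsection{Test matrices}
Next we encode projective modules and unimodular vectors in locally diagonal matrices.

\begin{Prop}\label{prop-test-module}
Let $0\neq h\in R$ and let $V$ be a projective $R/h$-module of constant rank $\rho$. There is a square locally diagonal matrix $F$ with determinant $h^\rho$ and cokernel $V$. If $F\sim S_F$ then $V$ is free.
\end{Prop}

\begin{proof}
Choose a surjection $R^r\to V$ with $r\geq\rho$ and let $L$ be its kernel. Let $\fp$ be a prime. If $h\notin\fp$ then $L_\fp=R_\fp^r$. If $h\in\fp$ then $(R_\fp/h)^r\to V_\fp$ splits, with free kernel, and a basis adapted to the splitting lifts to a basis of $R_\fp^r$. In both cases there is a basis of $R_\fp^r$ in which $L_\fp=R_\fp^{r-\rho}\oplus hR_\fp^\rho$.

Thus $L$ is projective of rank $r$, hence free. Let $F$ be a matrix whose columns are a basis of $L$. Over every $R_\fp$ it is equivalent to $\diag(1,\ldots,1,h,\ldots,h)$, with $\rho$ entries $h$. So $F$ is locally diagonal and this diagonal matrix is $S_F$. If $F\sim S_F$ then $V\cong (R/h)^\rho$.
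\end{proof}

\begin{Prop}\label{prop-test-vector}
Let $h,h'\in R$ with $h\neq 0$ (we allow $h'=0$). Let $m\geq 2$ and let $v\in R^m$ be unimodular modulo $(h,h')$. Then
\begin{equation}\label{equ-test}
F=\left[\begin{matrix} h\,\mathrm{Id}_m & v\\ 0& h'\end{matrix}\right]
\end{equation}
is locally diagonal with $S_F=\diag(1,h,\ldots,h,hh')$. If $F\sim S_F$, then the reduction of $v$ modulo $(h,h')$ lifts to a unimodular vector over $R/h'$.
\end{Prop}

\begin{proof}
For $1\leq i\leq m$ we have $I_i(F)=h^{i-1}(h,h',v_1,\ldots,v_m)=(h^{i-1})$, and $\det F=h^mh'$. This proves the first claim.

Let $w$ be the last column of $F$. It is unimodular modulo $h$. We claim that
$$L_m(F)=R^m\oplus h'R.$$
Indeed $\varphi_m=h$, and the column module of $F$ is $Rw+h(R^m\oplus 0)$. If $hx=aw+hy$ with $y\in R^m\oplus 0$, then $aw\equiv 0$ modulo $h$, so $h$ divides $a$. Hence $x\in Rw+(R^m\oplus 0)=R^m\oplus h'R$. The other inclusion is clear. Also $L_m(S_F)=R^m\oplus h'R$.

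Suppose $F=PS_FQ$ with $P$, $Q$ invertible. Then $P$ preserves $R^m\oplus h'R$. So modulo $h'$ it is block upper triangular, with upper left block $P_0\in\GL_m(R/h')$. Modulo $h$, the column module of $F$ is generated by $w$ and also by $Pe_1$. Both vectors are unimodular, so $w\equiv uPe_1$ for a unit $u$ of $R/h$. Consequently
$$v\equiv P_0(ue_1)\pmod{(h,h')}.$$
As $m\geq 2$, we have $ue_1=\varepsilon e_1$ for some $\varepsilon\in E_m(R/(h,h'))$. Lift $\varepsilon$ to $\tilde\varepsilon\in E_m(R/h')$. Then $P_0\tilde\varepsilon e_1$ is the required vector.
\end{proof}

\subsection{Characterization of Frost--Storey polynomials}

\begin{Th}[Main theorem]\label{th-main}
A polynomial $0\neq d\in R$ is a Frost--Storey polynomial if and only if for all squarefree divisors $h$, $h'$ of $d$:
\begin{itemize}
\item[(a)] Projective $R/h$-modules of constant rank are free.
\item[(b)] The ideal $(h,h')$ has the lifting property.
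\end{itemize}
\end{Th}

\begin{proof}
Assume (a) and (b), and let $F$ be locally diagonal with $d_r(F)$ dividing a power of $d$. By Lemma \ref{lem-flag} the flag modules are projective of constant rank. They are free by (a) and Lemma \ref{lem-lifting}(2). Hence $F\sim S_F$ by Theorem \ref{th-single}.

Conversely, let $d$ be a Frost--Storey polynomial. Proposition \ref{prop-test-module} gives (a). For the matrix \eqref{equ-test}, $d_r(F)$ equals $h^mh'$ if $h'\neq 0$, and $h^{m-1}$ if $h'=0$. So Proposition \ref{prop-test-vector} applies to the pair $(h,h')$ and also to the pair $(h',0)$. The first application lifts a unimodular vector from $R/(h,h')$ to $R/h'$, and the second lifts it from $R/h'$ to $R$. This gives (b).
\end{proof}

\begin{Cor}[Bound on the multiplicities]\label{cor-bound}
Let $n\geq 2$. In Theorem \ref{th-main} it suffices to consider modules of rank at most $n-1$ and vectors of length at most $n$. If $d$ is not a Frost--Storey polynomial, then there is a locally diagonal matrix $F\not\sim S_F$ such that $d_r(F)$ divides $d^{\,n+1}$.
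\end{Cor}

\begin{proof}
The rings in question have dimension at most $n-1$. Over such a ring, a projective module of rank at least $n$ has a free summand of rank one (Serre), and a unimodular vector of length $m\geq n+1$ lies in $E_me_1$ (Bass); see \cite[Chapter IV]{Bass}. This proves the first claim. The second follows by looking at the determinantal divisors of the test matrices used above.
\end{proof}

\begin{Rem}
The proof of Theorem \ref{th-main} only uses that $R$ is a Noetherian factorial domain whose projective modules are free. So it also applies to $\ZZ[x_1,\ldots,x_n]$.
\end{Rem}

\section{Smith normal form via $\A^1$-homotopy}\label{sec-smooth}

In this section $\kk$ has characteristic $0$, the polynomial $d$ is irreducible, $A=R/d$, and $Y=\Spec(A)$ is smooth.

\subsection{Lifting homotopies}
We first show that null-homotopic matrices over $A$ lift to $R$. This includes $2\times 2$ matrices, which need not be products of elementary ones. The argument follows Lindel's proof of Theorem \ref{th-patching}(b).

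\begin{Prop}\label{prop-homotopy-lifting}
Every null-homotopic matrix in $\SL_m(A)$ lifts to $\SL_m(R)$.
\end{Prop}

\begin{proof}
Consider the ring $B=R\times_AR\cong R[T]/(T^2-dT)$. We claim that for every local ring $S$ of $B$, projective $S[t]$-modules are free.

Let us first see that the claim implies the proposition. Let $\beta\in\SL_m(A[t])$ with $\beta(0)=1$, and let $P$ be the $B[t]$-module glued along $\beta$. By the claim and Theorem \ref{th-patching}(a) it is extended. Since $P/tP$ is free, $P$ is free. By Theorem \ref{th-patching}(c), $\beta$ lifts to $\GL_m(R[t])$. The determinant of the lift is a constant which reduces to $1$, so it equals $1$. Now put $t=1$.

We prove the claim by induction on $\dim S$. Let $\fp\subset R$ be the prime below the maximal ideal of $S$. Put $O=R_\fp$ and let $\fm$ be its maximal ideal. If $d\notin\fp$ then $S=O$ and Theorem \ref{th-patching}(b) applies. So let $d\in\fp$, in which case $S=O\times_{O/d}O$. By Theorem \ref{th-patching}(b),(c), every projective $S[t]$-module is glued along a matrix in $\GL_m((O/d)[t])$. If $\dim O=1$ then $O/d$ is a field. Such a matrix is then a product of a constant matrix and elementary matrices, so it lifts and the module is free.

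Now let $\dim O=e+1\geq 2$. Lifts of a transcendence basis of $O/\fm$ over $\kk$ generate a subfield $K\subset O$, and $O/\fm=K(\theta)$ for some $\theta$ with separable minimal polynomial $f$. Let $y_1\in O$ lift $\theta$. Since $f'(y_1)$ is a unit, after changing $y_1$ by an element of $\fm$ we may assume $f(y_1)\notin\fm^2+(d)$. As $Y$ is smooth, $d\notin\fm^2$. So there is a regular system of parameters $d,f(y_1),y_2,\ldots,y_e$ of $O$. Let $O_0$ be the localization of the polynomial ring $K[u,z_1,\ldots,z_e]$ at the maximal ideal $(u,f(z_1),z_2,\ldots,z_e)$. The map $O_0\to O$ given by $u\mapsto d$, $z_i\mapsto y_i$ induces isomorphisms on residue fields and on cotangent spaces. Both rings are regular, so it is essentially \'etale.

Put $S_0=O_0\times_{O_0/u}O_0$. The surjection $O_0\to O_0/u$ has a section. Hence projective $S_0[t]$-modules are free, by Theorem \ref{th-patching}(b),(c). It remains to show that every projective $S[t]$-module $P$ is induced from a projective $S_0[t]$-module.

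The local homomorphism $S_0\to S=S_0\otimes_{O_0}O$ is essentially \'etale with trivial residue field extension. So $S$ is a localization of $S_0[w]/(G)$, where $G$ is monic, $G'(w)$ is a unit of $S$, and $w$ lies in the maximal ideal of $S$. Write $G=c+wH$ with $c\in S_0$. Then $H(w)$ is a unit of $S$. It follows that $cS=wS$ and $S/c=S_0/c$.

The element $c$ is not a unit, so the local rings of $S[1/c]$ are local rings of $B$ of smaller dimension than $S$. By induction and Theorem \ref{th-patching}(a), $P[1/c]$ is extended from $(P/tP)[1/c]$. The latter is free because $S$ is local. By Theorem \ref{th-patching}(d) we can glue $P$ with a free $S_0[1/c][t]$-module and obtain an $S_0[t]$-module which induces $P$. It is finitely generated and projective because $S_0\to S$ is faithfully flat. This proves the claim.
\end{proof}

\subsection{Smooth determinants}

\begin{Th}[Homotopy criterion]\label{th-smooth}
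The following are equivalent:
\begin{itemize}
\item[(a)] $d$ is a Frost--Storey polynomial.
\item[(b)] All vector bundles on $Y$ are trivial, and $\SL_m(R)\to\SL_m(A)$ is surjective for all $m$.
\item[(c)] The sets $[Y,B\GL_m]$ and $[Y,\SL_m]$ are trivial for all $m$.
\end{itemize}
In particular, (a) depends only on the $\A^1$-homotopy type of $Y$.
\end{Th}

\begin{proof}
By Theorem \ref{th-main}, (a) says that projective $A$-modules are free and that $(d)$ has the lifting property. This implies (b) by Lemma \ref{lem-lifting}(3). Conversely, assume (b). The quotient of $A^m$ by a unimodular vector is projective, hence free. So for $m\geq 2$ this vector is the first column of a matrix in $\SL_m(A)$, and therefore it lifts. Thus (a) and (b) are equivalent.

Every $\alpha\in\SL_m(R)$ is null-homotopic, since $\alpha(tx_1,\ldots,tx_n)$ joins it to an element of $\SL_m(\kk)=E_m(\kk)$. Together with Proposition \ref{prop-homotopy-lifting}, this shows that a matrix in $\SL_m(A)$ lifts if and only if it is null-homotopic. The equivalence of (b) and (c) now follows from Theorem \ref{th-A1}(a).
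\end{proof}

\subsection{Three variables}
Now let $\kk=\CC$ and $n=3$. Let $X$ be a smooth projective compactification of $Y$ such that $D=X\setminus Y$ has simple normal crossings.

\begin{Th}[Classification of smooth surfaces]\label{th-surface}
The polynomial $d$ is a Frost--Storey polynomial if and only if the following hold:
\begin{itemize}
\item[(1)] $\CH_0(X)=\ZZ$.
\item[(2)] All components of $D$ are rational curves.
\item[(3)] The components of $D$ generate $\Pic(X)$.
\end{itemize}
\end{Th}

\begin{proof}
We start with two observations. Condition (3) is equivalent to $\Pic(Y)=0$. Next, $\CH_0(D)$ is the quotient of $\bigoplus_i\Pic(D_i)$, summed over the components, by one relation for each intersection point. If (2) holds then $\CH_0(D)=\ZZ$ via the degree, because $D$ is connected. Otherwise $\CH_0(D)$ is uncountable.

Suppose $d$ is a Frost--Storey polynomial. By Theorems \ref{th-smooth} and \ref{th-cycles}(a) we have $\Pic(Y)=\CH_0(Y)=0$. So (3) holds, $\Pic(X)$ is finitely generated, and the Albanese variety of $X$ is trivial. By \eqref{equ-localization}, $\CH_0(X)$ is generated by the points of $D$, and Theorem \ref{th-cycles}(b) gives (1). Since $SK_1(R)=0$ and $\SL_m(R)\to\SL_m(A)$ is surjective for all $m$, we have $SK_1(A)=0$. Hence $H^1(Y,\bK_2)=0$. By \eqref{equ-localization}, $\CH_0(D)$ embeds in $\CH_0(X)=\ZZ$, which gives (2).

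Conversely, assume (1), (2) and (3). Then $\Pic(Y)=\CH_0(Y)=0$, so all vector bundles on $Y$ are trivial. By Theorem \ref{th-smooth}, Theorem \ref{th-A1}(b) and Remark \ref{rem-MW}, it is enough to prove that $H^1(Y,\bK_2)=0$ and that $H^2(Y,\bM)=0$ for every strictly $\A^1$-invariant sheaf $\bM$.

For the first group we use the method of Bloch and Srinivas. Write $N\Delta=\Gamma_1+\Gamma_2$ as in Theorem \ref{th-cycles}(c), and let these correspondences act on $H^1(X,\bK_2)$. The action of $\Gamma_1$ factors through restriction to a point, so it is zero. After enlarging $N$, the action of $\Gamma_2$ factors through the pushforward from $H^0(\tilde C,\mathcal O^*)$, where $\tilde C$ is the normalization of $C$. Units on $\tilde C$ are locally constant. Thus $N\cdot H^1(X,\bK_2)$ lies in the image of the product map from $\Pic(X)\otimes\CC^*$. This image restricts to zero on $Y$, because $\Pic(Y)=0$.

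By (2) the map $\CH_0(D)\to\CH_0(X)$ is injective, so $H^1(X,\bK_2)\to H^1(Y,\bK_2)$ is surjective. Hence $H^1(Y,\bK_2)$ is killed by $N$. By Theorem \ref{th-cycles}(d) it embeds in $H^3_{\textup{\'et}}(Y,\mu_N^{\otimes 2})$, which is zero as $Y$ is an affine surface.

For the second group, take a class in $H^2_y(Y,\bM)$. By Theorem \ref{th-A1}(c) it corresponds to a morphism $\mu:\bK_2^{MW}\to\bM$. By naturality it is the image under $\mu$ of the class in $H^2_y(Y,\bK_2^{MW})$ corresponding to the identity. So its image in $H^2(Y,\bM)$ comes from
$$H^2(Y,\bK_2^{MW})=H^2(Y,\bK_2)=\CH_0(Y)=0.$$
Such classes generate $H^2(Y,\bM)$, and the theorem is proved.
\end{proof}

\section{Some examples}\label{sec-examples}

\subsection{Contractible hypersurfaces}\label{subsec-KR}
Let $\kk=\CC$. By Theorem \ref{th-smooth}, the equation of any smooth $\A^1$-contractible hypersurface is a Frost--Storey polynomial. Dubouloz and Fasel proved that the Koras--Russell cubic $x+x^2y+z^2+w^3=0$ is $\A^1$-contractible (\cite{DF}). It is not isomorphic to $\A^3$ (\cite{ML}), so this example cannot be reduced to a hyperplane by an automorphism of $R$.

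\subsection{Complements of plane curves}
Let $f\in\CC[x,y]$ be nonconstant and $d=zf(x,y)-1$. Then $Y$ is the complement of the curve $f=0$ in $\A^2$. We can take $X$ to be an iterated blowup of $\PP^2$, and conditions (1) and (3) of Theorem \ref{th-surface} always hold. So $d$ is a Frost--Storey polynomial if and only if every component of the curve $f=0$ is rational, with no condition on its singularities.

Thus $xyz-1$ and $z(y^2-x^3)-1$ are Frost--Storey polynomials, while $z(y^2-x^3+x)-1$ is not. In the last case all vector bundles on $Y$ are trivial. Hence condition (b) of Theorem \ref{th-main} does not follow from (a).

\subsection{A product of two coordinates}
Let $R=\CC[x_1,x_2,y_1,y_2,z]$ and $q=x_1y_1+x_2y_2-1$. Each of $z$ and $z-q$ is part of a coordinate system, and hence is a Frost--Storey polynomial. Their common zero set is isomorphic to $\SL_2(\CC)$. On it the vector $(x_1,x_2)$ defines a homotopy equivalence to $\CC^2\setminus\{0\}$, which cannot extend continuously to $\CC^5$. It also cannot extend to the hypersurface $z=q$, which is isomorphic to $\CC^4$. By Proposition \ref{prop-test-vector}, the locally diagonal matrix
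$$\left[\begin{matrix} z&0&x_1\\0&z&x_2\\0&0&z-q\end{matrix}\right]$$
is not equivalent to its Smith normal form $\diag(1,z,z(z-q))$.

\subsection{General polynomials}

\begin{Prop}\label{prop-general}
Let $n\geq 3$ and let $d\in\CC[x_1,\ldots,x_n]$ have degree $\delta\geq 2$. Suppose that the homogenization of $d$ defines a smooth hypersurface $X\subset\PP^n$ transverse to the hyperplane at infinity. Then $d$ is not a Frost--Storey polynomial.
\end{Prop}

\begin{proof}
Let $Y=\{d=0\}$. The divisor $D=X\setminus Y$ is smooth and irreducible. Suppose $d$ is a Frost--Storey polynomial. By Theorem \ref{th-smooth}(b) we have $K_0(Y)=\ZZ$ and $SK_1(Y)=0$. We use rational coefficients from now on. The decomposition $K_i(Y)=\bigoplus_p\CH^p(Y,i)$ into higher Chow groups (\cite{Bloch}) gives $\CH^p(Y)=0$ for $p\geq 1$ and $\CH^p(Y,1)=0$ for $p\geq 2$. By the localization sequence
$$\CH^p(Y,1)\to\CH^{p-1}(D)\to\CH^p(X)\to\CH^p(Y)\to 0,$$
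the middle map is bijective for $p\geq 2$. It is also bijective for $p=1$, as $[D]\neq 0$.

So the natural morphism of Chow motives $\mathbf 1\oplus\mathfrak h(D)(-1)\to\mathfrak h(X)$ is bijective on Chow groups. A morphism of rational Chow motives over $\CC$ with this property is an isomorphism (\cite[Lemma 1.1]{Huybrechts}). Taking Euler characteristics gives $\chi(Y)=\chi(X)-\chi(D)=1$. But $Y$ is diffeomorphic to the hypersurface $x_1^\delta+\cdots+x_n^\delta=1$, and so $\chi(Y)=1+(-1)^{n-1}(\delta-1)^n$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHW1} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory I: vector bundles}, Duke Math. J. 166 (2017).

\bibitem{AHW2} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory II: principal bundles and homogeneous spaces}, Geom. Topol. 22 (2018).

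\bibitem{Bass} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem{Bloch} S. Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. 61 (1986); \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. 3 (1994).

\bibitem{BS} S. Bloch, V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem{DF} A. Dubouloz, J. Fasel, \emph{Families of $\A^1$-contractible affine threefolds}, Algebr. Geom. 5 (2018).

\bibitem{FS1} M. G. Frost, C. Storey, \emph{Equivalence of a matrix over $\mathbb R[s,z]$ with its Smith form}, Internat. J. Control 28 (1978).

\bibitem{FS2} M. G. Frost, C. Storey, \emph{Equivalence of matrices over $\mathbb R[s,z]$: a counter-example}, Internat. J. Control 34 (1981).

\bibitem{Huybrechts} D. Huybrechts, \emph{Motives of derived equivalent K3 surfaces}, Abh. Math. Semin. Univ. Hambg. 88 (2018).

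\bibitem{Kaplansky} I. Kaplansky, \emph{Elementary divisors and modules}, Trans. Amer. Math. Soc. 66 (1949).

\bibitem{Krusemeyer} M. Krusemeyer, \emph{Fundamental groups, algebraic $K$-theory, and a problem of Abhyankar}, Invent. Math. 19 (1973).

\bibitem{LZ} E. B. Lee, S. H. \.Zak, \emph{Smith forms over $\mathbb R[z_1,z_2]$}, IEEE Trans. Automat. Control 28 (1983).

\bibitem{LBX} Z. Lin, M. S. Boudellioua, L. Xu, \emph{On the equivalence and factorization of multivariate polynomial matrices}, Proc. IEEE ISCAS, 2006.

\bibitem{Lindel} H. Lindel, \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings}, Invent. Math. 65 (1981).

\bibitem{LLW} J. Liu, D. Li, T. Wu, \emph{The Smith normal form and reduction of weakly linear matrices}, J. Symbolic Comput. 120 (2024).

\bibitem{LRWX} D. Lu, Y. Ruan, D. Wang, F. Xiao, \emph{Matrix equivalence to Smith normal form: new theoretical results for multivariate polynomial matrices}, arXiv:2605.09286.

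\bibitem{ML} L. Makar-Limanov, \emph{On the hypersurface $x+x^2y+z^2+t^3=0$ in $\CC^4$ or a $\CC^3$-like threefold which is not $\CC^3$}, Israel J. Math. 96 (1996).

\bibitem{MerS} A. S. Merkurjev, A. A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).

\bibitem{Milnor} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, 1971.

\bibitem{Morel} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, 2012.

\bibitem{MS} M. P. Murthy, R. G. Swan, \emph{Vector bundles over affine surfaces}, Invent. Math. 36 (1976).

\bibitem{Quillen} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976).

\bibitem{Stacks} \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Suslin} A. A. Suslin, \emph{Projective modules over polynomial rings are free}, Dokl. Akad. Nauk SSSR 229 (1976).

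\bibitem{Voisin} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\bibitem{Weibel} C. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, 2013.

\bibitem{Fiber} \emph{Smith equivalence of bivariate polynomial matrices via fiber products}, preprint, arXiv:2612.07391.

\bibitem{Bivariate} \emph{Equivalence theory for Smith normal forms of a class of bivariate polynomial matrices}, preprint, arXiv:2612.24287.

\bibitem{Structured} \emph{Structured determinants and Smith equivalence of multivariate polynomial matrices}, preprint, arXiv:2612.38900.

\end{thebibliography}

\end{document}
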